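\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rowP}{\rho_{\mathcal{P}}}
\newcommand{\rowB}{\rho_{\mathcal{B}}}
\newcommand{\proP}{\pi_{\mathcal{P}}}
\newcommand{\proB}{\pi_{\mathcal{B}}}
\newcommand{\zero}{{\widehat{0}}}
\newcommand{\one}{{\widehat{1}}}

\title{Birational rowmotion and a three-term recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the piecewise-linear and birational rowmotion and
promotion maps of Einstein and Propp have order $a+b$ on the poset
$[a]\times[b]$, including a proof of the reciprocal symmetry of Grinberg and
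Roby on which this theorem rests. We record a whole rowmotion orbit in a single
array of shift operators, for which the toggle rule becomes Kirchhoff's current
law. It follows that a three-term recurrence, run along a column of the poset,
ends in a value that does not depend on the column. Comparing the first column
with the last gives reciprocal symmetry on the boundary, and an induction
carries it to the interior. The argument needs no determinants, no sums over
paths, and no genericity assumptions.
\end{abstract}

\section{Background}
\label{sec:background}

Fix positive integers $a$ and $b$, and put $n=a+b$. Throughout, $P$ is the set
$[a]\times[b]$ of pairs $(i,j)$ with $1\le i\le a$ and $1\le j\le b$, ordered
coordinatewise, and $\widehat P$ is $P$ with a least element $\zero$ and a
greatest element $\one$ adjoined. The notations $u\lessdot v$ and $v\gtrdot u$
both mean that $v$ covers $u$ in $\widehat P$.

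For $v=(i,j)\in P$ put
\[
r(v)=i+j-1,\qquad s(v)=i-j+b,\qquad v^*=(a+1-i,\;b+1-j).
\]
The level sets of $r$ are the \emph{ranks} of $P$, those of $s$ are the
\emph{files}, and the elements with a given second coordinate $j$ form
\emph{column} $j$.\footnote{Our numbering of ranks and files differs from that
of \citet{EP14}, and our columns are not those of \citet{SW12}, who use the word
for files.} Each of $r$ and $s$ takes all the values $1,\dots,n-1$ on $P$, and
\[
r(v)+r(v^*)=s(v)+s(v^*)=n .
\]
We also set $r(\zero)=0$, $r(\one)=n$, $\zero^*=\one$ and $\one^*=\zero$. Then
$r$ increases by $1$ along each covering relation of $\widehat P$, and
$v\mapsto v^*$ is an order-reversing involution of $\widehat P$.

Combinatorial rowmotion sends an order ideal to the ideal generated by the
minimal elements of its complement. On $P$ it has order $n$; see \citet{FdF93}.
\citet{CF95} factored it into involutions, now called toggles, one for each
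element of the poset. \citet{SW12} composed the same toggles file by file to
define promotion, and showed that the two maps are conjugate. \citet{EP14} lifted
toggles from order ideals to arrays of real numbers, and the lifted maps are our
subject.

\section{Piecewise-linear and birational toggling}
\label{sec:toggling}

An \emph{array} is a function $f:P\to\R$. We extend every array to $\widehat P$
by two fixed boundary values, $f(\zero)=\alpha$ and $f(\one)=\omega$. The
\emph{piecewise-linear toggle} at $v\in P$ changes only the entry $f(v)$,
replacing it by
\[
L+R-f(v),\qquad\text{where}\quad
L=\max_{u\lessdot v}f(u),\quad R=\min_{w\gtrdot v}f(w).
\]
When $(\alpha,\omega)=(0,1)$, these toggles preserve the \emph{order polytope}
$\cO(P)$, the set of order-preserving maps $P\to[0,1]$. The \emph{birational
toggle} at $v$ acts on positive arrays (with $\alpha,\omega>0$) by replacing
$f(v)$ with
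\[
\frac{LR}{f(v)},\qquad\text{where}\quad
L=\sum_{u\lessdot v}f(u),\quad
R=\Bigl(\sum_{w\gtrdot v}\frac1{f(w)}\Bigr)^{-1}.
\]
Einstein and Propp take $\alpha=\omega=1$ here, but general values cost nothing.

In both settings each toggle is an involution, and two toggles in the same rank
or file commute. \emph{Rowmotion} toggles every element of $P$ once, in order of
decreasing $r$ (top to bottom). \emph{Promotion} does so in order of decreasing
$s$ (left to right). We write $\rowP,\proP$ for the resulting bijections of
$\R^P$ and $\rowB,\proB$ for the resulting bijections of $(\R^+)^P$.

As a running example, take $a=b=2$ and $\alpha=\omega=1$, and list the entries
of an array in the order $(1,1),(2,1),(1,2),(2,2)$. One orbit of $\rowB$ is
\[
(2,1,3,4)\mapsto(\tfrac14,2,\tfrac23,1)\mapsto(1,\tfrac13,1,\tfrac83)
\mapsto(\tfrac38,\tfrac32,\tfrac12,\tfrac12)\mapsto(2,1,3,4).
\]
Its length is explained by the main theorem of \citet{EP14}.

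\begin{theorem}
\label{thm:order}
Each of $\rowB$, $\proB$, $\rowP$ and $\proP$ has order exactly $n=a+b$. For
$(\alpha,\omega)=(0,1)$, so do the restrictions of $\rowP$ and $\proP$ to
$\cO(P)$.
\end{theorem}

In the example, the reciprocals of the initial entries $4,3,1,2$ turn up at the
opposite elements of $P$ after $1,2,2,3$ steps respectively. Einstein and Propp
deduce their theorem from this phenomenon, which they quote from the work of
\citet{GR15}. We will prove it in the following form.

\begin{theorem}[reciprocal symmetry]
\label{thm:recip}
For every $v\in P$ and every array $f$ (positive in the birational case),
\begin{align*}
(\rowB^{\,r(v)}f)(v)&=(\proB^{\,s(v)}f)(v)=\alpha\omega/f(v^*),\\
(\rowP^{\,r(v)}f)(v)&=(\proP^{\,s(v)}f)(v)=\alpha+\omega-f(v^*).
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:order} from Theorem~\ref{thm:recip}]
Since $n=r(v)+r(v^*)$, two applications of Theorem~\ref{thm:recip} give
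\[
(\rowB^{\,n}f)(v)=\frac{\alpha\omega}{(\rowB^{\,r(v^*)}f)(v^*)}=f(v).
\]
If $0<m<n$, choose $v$ with $r(v)=m$. Then $\rowB^{\,m}$ sends the constant array
with value $c$ to an array whose entry at $v$ is $\alpha\omega/c$, which differs
from $c$ for suitable $c$. So the order is exactly $n$. For promotion use $s$ in
place of $r$, and for the piecewise-linear maps write the same argument
additively. On $\cO(P)$ one may take $c=0$.
\end{proof}

Thus the difficulty lies in Theorem~\ref{thm:recip}. The survey of \citet{GR26}
lists four proofs of it. \citet{GR15}, adapting an idea of \citet{V07}, write a
generic array in terms of ratios of minors, and use Pl\"ucker relations and a
density argument. \citet{MR19} find a formula for all iterates in terms of
non-intersecting lattice paths. \citet{JL22} obtain such a formula from the
octahedron recurrence and the Lindstr\"om--Gessel--Viennot lemma. The most
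elementary proof, and the closest to ours, is that of \citet{GR23}. They study
two families of sums over paths in $P$ and prove a ``conversion lemma'' relating
the two; from this they obtain reciprocal symmetry on the boundary of $P$, and
then they extend it to the interior.

We keep their idea of working inward from the boundary. The path sums and the
conversion lemma are replaced by a single recurrence, which becomes available
once time has been removed from the problem. Sections~\ref{sec:operators}
to~\ref{sec:recip} contain the whole proof for $\rowB$, and
Section~\ref{sec:transfer} transfers the result to the other three maps. No
result from the literature is assumed.

\section{Orbits and shift operators}
\label{sec:operators}

Fix a positive array $f$, and put $f_t=\rowB^{\,t}f$ for all $t\in\Z$. When
rowmotion reaches $v$, the elements covering $v$ have been toggled and those
covered by $v$ have not. Hence
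\begin{equation}
\label{eq:row}
\sum_{u\lessdot v}\frac{f_t(u)}{f_{t+1}(v)}
=\sum_{w\gtrdot v}\frac{f_t(v)}{f_{t+1}(w)}
\qquad(v\in P,\ t\in\Z).
\end{equation}

Take a real vector space with basis $(e_t)_{t\in\Z}$. For each $v\in\widehat P$,
store the entire history of the entry at $v$ in the invertible linear operator
\[
X_v:\ e_t\mapsto f_t(v)\,e_{t-r(v)} .
\]
These operators need not commute. Directly from the definition,
\begin{equation}
\label{eq:ratio}
X_v^{-1}X_u\,e_t=\frac{f_t(u)}{f_{t+m}(v)}\,e_{t+m},
\qquad\text{where } m=r(v)-r(u).
\end{equation}
Direct each edge $u\lessdot v$ of the Hasse diagram of $\widehat P$ from $u$ to
$v$, and give it the \emph{weight} $X_v^{-1}X_u$. The weights then obey
Kirchhoff's current law.

\begin{lemma}
\label{lem:current}
At every $v\in P$, the incoming weights and the outgoing weights have the same
sum:
\begin{equation}
\label{eq:current}
\sum_{u\lessdot v}X_v^{-1}X_u=\sum_{w\gtrdot v}X_w^{-1}X_v .
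\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ratio}, the two sides send $e_t$ to $e_{t+1}$ times the two sides
of \eqref{eq:row}.
\end{proof}

In the running example, the edge entering $(1,1)$ sends $e_0$ to $4e_1$, and the
two edges leaving it send $e_0$ to $e_1$ and to $3e_1$.

Equation \eqref{eq:current} does not mention time. It says that the orbit of $f$
has become a fixed point of rowmotion, with operators as
entries.\footnote{Absorbing a lattice direction into a shift operator is a
familiar device in integrable systems; we have not seen it applied to rowmotion.
For scalar entries, \citet{GP19} observed that the fixed points of birational
rowmotion are the critical points of the sum of the edge weights.}

\section{A conserved quantity}
\label{sec:conserved}

Place $\zero$ at position $(0,1)$ and $\one$ at position $(a+1,b)$. Let
$h_{i,j}$ be the weight of the edge from $(i,j)$ to $(i,j+1)$, and $k_{i,j}$ the
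weight of the edge from $(i,j)$ to $(i+1,j)$. An edge that does not exist has
weight $0$; thus
\[
h_{i,0}=h_{i,b}=0,\qquad k_{0,j}=0\ \text{ for } j>1,\qquad
k_{a,j}=0\ \text{ for } j<b .
\]
The weights satisfy two rules:
\begin{align}
h_{i,j-1}+k_{i-1,j}&=h_{i,j}+k_{i,j}
&&(1\le i\le a,\ 1\le j\le b), \label{eq:sum}\\
h_{i,j}\,k_{i-1,j}&=k_{i-1,j+1}\,h_{i-1,j}
&&(2\le i\le a,\ 1\le j<b). \label{eq:product}
\end{align}
The first is Lemma~\ref{lem:current}, and in the second both sides equal
$X_{i,j+1}^{-1}X_{i-1,j}$.\footnote{Up to signs and indexing, these are the
rhombus rules of the quotient-difference algorithm of \citet{R54}, and the
passage from $c$ to $c'$ below is modelled on the classical relation between
adjacent families of orthogonal polynomials; see for instance \citet{SNK10}.
For commuting weights on a triangular grid, \citet{G97} used the same two rules
to carry a tridiagonal determinant from each diagonal to the next. A flat
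connection also underlies the proof by \citet{S06} of the closely related
periodicity of $Y$-systems.}

Let $d_{i,j}$ be the common value of the two sides of \eqref{eq:sum}. The
\emph{sequence of column $j$} is the sequence of operators $c_0,\dots,c_{a+1}$
given by
\begin{equation}
\label{eq:rec}
c_0=0,\qquad c_1=1,\qquad
c_{i+1}=(1+d_{i,j})\,c_i-k_{i-1,j}\,c_{i-1}\quad(1\le i\le a).
\end{equation}
Let $C_j$ be its last term $c_{a+1}$. The two expressions for $d_{i,j}$ give two
ways of writing the recurrence. With the incoming weights it reads
\begin{equation}
\label{eq:in}
c_{i+1}-c_i=h_{i,j-1}\,c_i+k_{i-1,j}\,(c_i-c_{i-1}).
\end{equation}
With the outgoing weights it reads
\begin{equation}
\label{eq:out}
c'_{i+1}-c'_i=h_{i,j}\,c_i,
\end{equation}
where we put $c'_0=0$ and $c'_i=c_i-k_{i-1,j}\,c_{i-1}$ for $1\le i\le a+1$.
Note that $c'_1=1$.

\begin{lemma}
\label{lem:conserved}
$C_1=C_2=\dots=C_b$.
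\end{lemma}

\begin{proof}
Let $c$ be the sequence of column $j<b$. We claim that $c'$ is the sequence of
column $j+1$. It has the right initial values, so it suffices to check that it
satisfies \eqref{eq:in} with $j+1$ in place of $j$. For $2\le i\le a$, we use in
turn \eqref{eq:out}, the definition of $c'_i$, \eqref{eq:product}, and
\eqref{eq:out} again:
\begin{align*}
c'_{i+1}-c'_i=h_{i,j}\,c_i
&=h_{i,j}\,c'_i+h_{i,j}\,k_{i-1,j}\,c_{i-1}\\
&=h_{i,j}\,c'_i+k_{i-1,j+1}\,h_{i-1,j}\,c_{i-1}\\
&=h_{i,j}\,c'_i+k_{i-1,j+1}\,(c'_i-c'_{i-1}).
\end{align*}
For $i=1$ the first and last expressions both equal $h_{1,j}$, because
$k_{0,j+1}=0$. This proves the claim. Since $k_{a,j}=0$, we get
$C_{j+1}=c'_{a+1}=c_{a+1}=C_j$.
\end{proof}

In the two outer columns the recurrence can be solved at sight. In column $1$ we
have $h_{i,0}=0$, so \eqref{eq:in} gives
$c_{i+1}-c_i=k_{i-1,1}\cdots k_{0,1}=X_{i,1}^{-1}X_\zero$. In column $b$ we have
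$h_{i,b}=0$, so \eqref{eq:out} gives $c'_{i+1}=1$, that is,
$c_{i+1}=1+k_{i,b}\,c_i$; moreover $k_{a,b}\cdots k_{i,b}=X_\one^{-1}X_{i,b}$.
Therefore
\begin{equation}
\label{eq:ends}
C_1=1+\sum_{i=1}^a X_{i,1}^{-1}X_\zero,\qquad
C_b=1+\sum_{i=1}^a X_\one^{-1}X_{a+1-i,\,b}.
\end{equation}
By \eqref{eq:ratio}, the $i$th term of each sum sends $e_t$ to a multiple of
$e_{t+i}$. So the equality $C_1=C_b$ holds term by term, and we have proved:

\begin{corollary}
\label{cor:boundary}
$X_v^{-1}X_\zero=X_\one^{-1}X_{v^*}$ for every $v$ in column $1$.
\end{corollary}

In the running example, the two formulas in \eqref{eq:ends} give
\[
C_1e_0=e_0+\frac{e_1}{f_1(1,1)}+\frac{e_2}{f_2(2,1)},\qquad
C_2e_0=e_0+f_0(2,2)\,e_1+f_0(1,2)\,e_2,
\]
and both are equal to $e_0+4e_1+3e_2$.

\section{Reciprocal symmetry}
\label{sec:recip}

The current law is unchanged when we turn the poset upside down and invert the
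operators, and it determines each column from the preceding ones. These two
facts extend Corollary~\ref{cor:boundary} to all of $P$.

\begin{proposition}
\label{prop:static}
$X_v=X_\zero X_{v^*}^{-1}X_\one$ for every $v\in P$.
\end{proposition}

\begin{proof}
Put $Y_v=X_\zero X_{v^*}^{-1}X_\one$ for $v\in\widehat P$. Then $Y$ agrees with
$X$ at $\zero$, and by Corollary~\ref{cor:boundary} it agrees with $X$ on
column $1$. Write \eqref{eq:current} as
\begin{equation}
\label{eq:solve}
\sum_{w\gtrdot v}X_w^{-1}
=X_v^{-1}\Bigl(\sum_{u\lessdot v}X_u\Bigr)X_v^{-1}.
\end{equation}
Since the involution $*$ reverses covering relations, the same equation at $v^*$
rearranges to
\[
\sum_{w\gtrdot v}X_{w^*}
=X_{v^*}\Bigl(\sum_{u\lessdot v}X_{u^*}^{-1}\Bigr)X_{v^*}.
\]
Multiplying this by $X_\one^{-1}$ on the left and by $X_\zero^{-1}$ on the right,
we see that $Y$ also satisfies \eqref{eq:solve}. For $v=(i,j)$ with $j<b$,
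equation \eqref{eq:solve} expresses $X_{i,j+1}^{-1}$ in terms of the operators at
$\zero$ and in columns $1,\dots,j$. By induction on $j$, the families $X$ and $Y$
agree on every column.
\end{proof}

Now apply both sides of Proposition~\ref{prop:static} to $e_{r(v)}$. The left
side gives $f_{r(v)}(v)\,e_0$. On the right side, $X_\one$ sends $e_{r(v)}$ to
$\omega\,e_{-r(v^*)}$, then $X_{v^*}^{-1}$ sends $e_{-r(v^*)}$ to $e_0/f(v^*)$,
and $X_\zero$ multiplies by $\alpha$. Hence
\[
f_{r(v)}(v)=\alpha\omega/f(v^*),
\]
which is Theorem~\ref{thm:recip} for $\rowB$.\footnote{This is an identity of
rational functions on an open orthant, so it also holds for complex arrays
wherever the toggles are defined.}

\section{Recombination and tropicalization}
\label{sec:transfer}

The two remaining steps are standard, and we include them for completeness. The
first is the recombination lemma of \citet{EP14}, which builds on the conjugacy
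found by \citet{SW12}. It says that a promotion orbit is a rowmotion orbit whose
columns have been shifted in time.

\begin{lemma}
\label{lem:recombine}
Let $g_t=\proB^{\,t}g$, and define $f_t(i,j)=g_{t-j+1}(i,j)$. Then
$f_{t+1}=\rowB f_t$ for all $t\in\Z$.
\end{lemma}

\begin{proof}
Put $m=t-j+1$. In the passage from $g_m$ to $g_{m+1}$, the toggle at $(i,j)$
changes $f_t(i,j)$ into $f_{t+1}(i,j)$. It does so using the entries
\[
g_m(i-1,j),\qquad g_{m+1}(i,j-1),\qquad g_{m+1}(i+1,j),\qquad g_m(i,j+1),
\]
with absent neighbors omitted and with $\alpha,\omega$ at $\zero,\one$. These
entries are $f_t(i-1,j)$, $f_t(i,j-1)$, $f_{t+1}(i+1,j)$ and $f_{t+1}(i,j+1)$.
So \eqref{eq:row} holds. Solving it from the top of $P$ down shows that
$f_{t+1}=\rowB f_t$.
\end{proof}

For $v=(i,j)$ we have $s(v)+j-1=r(v)+b-j$, and $v^*$ lies in column $b+1-j$. So
the result of Section~\ref{sec:recip}, applied to the array $f_{b-j}$, gives
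\[
g_{s(v)}(v)=f_{r(v)+b-j}(v)=\frac{\alpha\omega}{f_{b-j}(v^*)}
=\frac{\alpha\omega}{g(v^*)}.
\]
This is Theorem~\ref{thm:recip} for $\proB$.

The second step is a limit. Suppose that $x_N,y_N>0$, and that
$\frac1N\log x_N\to x$ and $\frac1N\log y_N\to y$ as $N\to\infty$. Then
$\frac1N\log$ of
\[
x_Ny_N,\qquad x_N/y_N,\qquad x_N+y_N,\qquad (1/x_N+1/y_N)^{-1}
\]
tends to $x+y$, $x-y$, $\max(x,y)$ and $\min(x,y)$ respectively, because a sum of
two positive numbers lies between the larger one and twice the larger one. Given
a real array $f$ with real boundary values $\alpha,\omega$, let $F_N=e^{Nf}$,
with boundary values $e^{N\alpha},e^{N\omega}$. By induction on the number of
toggles, for every $t\ge0$ we have, entry by entry,
\begin{equation}
\label{eq:trop}
\rowP^{\,t}f=\lim_{N\to\infty}\tfrac1N\log\rowB^{\,t}F_N,\qquad
\proP^{\,t}f=\lim_{N\to\infty}\tfrac1N\log\proB^{\,t}F_N .
\end{equation}
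The second line of Theorem~\ref{thm:recip} therefore follows from the first. This
completes the proofs of Theorems~\ref{thm:order} and~\ref{thm:recip}.

\section{Homomesy}
\label{sec:homomesy}

A function is \emph{homomesic} under a map of finite order if it has the same
average on every orbit. We close by recovering the two families of homomesies in
\citet{EP14}; the cancellation used for files is theirs.

\begin{corollary}
\label{cor:homomesy}
For $v\in P$ and $1\le\ell\le n-1$, the functions $f(v)+f(v^*)$ and
$\sum_{s(u)=\ell}f(u)$ are homomesic under $\rowP$ and $\proP$. With $\log f$ in
place of $f$, they are homomesic under $\rowB$ and $\proB$.
\end{corollary}

\begin{proof}
For an orbit $(f_t)$ of $\rowB$, let $\mu(v)$ be the average of $\log f_t(v)$
over $n$ consecutive times. Theorems~\ref{thm:order} and~\ref{thm:recip} give
$\mu(v)+\mu(v^*)=\log(\alpha\omega)$.

Next let $M_\ell=\sum_{s(u)=\ell}\mu(u)$, with $M_0=M_n=0$. By the toggle rule
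and periodicity, $2\mu(u)$ is the average of $\log(LR)$, where $L$ and $R$ are
computed at $u$ from the same array $f_t$. If $(i,j)$ and $(i+1,j+1)$ both lie in
$P$, then $R$ at the former times $L$ at the latter is
$f_t(i+1,j)\,f_t(i,j+1)$. The lowest element of a file has a single lower cover
and the highest has a single upper cover. Summing over a file therefore counts
each element of the two adjacent files once, and yields
\[
2M_\ell=M_{\ell-1}+M_{\ell+1}
+\delta_{\ell,b}\log\alpha+\delta_{\ell,a}\log\omega
\qquad(1\le\ell\le n-1).
\]
The difference of two solutions is an arithmetic progression that begins and ends
at $0$, so $M_\ell$ does not depend on the orbit.

The time shifts in Lemma~\ref{lem:recombine} do not change any $\mu(v)$, so the
same conclusions hold for $\proB$. The piecewise-linear statements follow from
\eqref{eq:trop}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Cameron and Fon-der-Flaass(1995)]{CF95}
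P.~J. Cameron and D.~G. Fon-der-Flaass.
Orbits of antichains revisited.
\emph{European J. Combin.}, 16:545--554, 1995.

\bibitem[Einstein and Propp(2014)]{EP14}
D.~Einstein and J.~Propp.
Piecewise-linear and birational toggling.
FPSAC 2014, arXiv:1404.3455.
Full version: Combinatorial, piecewise-linear, and birational homomesy for
products of two chains, arXiv:1310.5294.

\bibitem[Fon-der-Flaass(1993)]{FdF93}
D.~G. Fon-der-Flaass.
Orbits of antichains in ranked posets.
\emph{European J. Combin.}, 14:17--22, 1993.

\bibitem[Galashin and Pylyavskyy(2019)]{GP19}
P.~Galashin and P.~Pylyavskyy.
$R$-systems.
\emph{Selecta Math.}, 25, 2019. arXiv:1709.00578.

\bibitem[Givental(1997)]{G97}
A.~Givental.
Stationary phase integrals, quantum Toda lattices, flag manifolds and the mirror
conjecture.
In \emph{Topics in Singularity Theory}, Amer. Math. Soc., 1997.
arXiv:alg-geom/9612001.

\bibitem[Grinberg and Roby(2015)]{GR15}
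D.~Grinberg and T.~Roby.
Iterative properties of birational rowmotion II: rectangles and triangles.
\emph{Electron. J. Combin.}, 22(3):P3.40, 2015. arXiv:1402.6178.

\bibitem[Grinberg and Roby(2023)]{GR23}
D.~Grinberg and T.~Roby.
Birational rowmotion on a rectangle over a noncommutative ring.
\emph{Combinatorial Theory}, 3, 2023. arXiv:2208.11156.

\bibitem[Grinberg and Roby(2026)]{GR26}
D.~Grinberg and T.~Roby.
Detropicalization as a proof technique.
arXiv:2605.30511, 2026.

\bibitem[Johnson and Liu(2022)]{JL22}
J.~Johnson and R.~I. Liu.
Birational rowmotion and the octahedron recurrence.
arXiv:2204.04255, 2022.

\bibitem[Musiker and Roby(2019)]{MR19}
G.~Musiker and T.~Roby.
Paths to understanding birational rowmotion on products of two chains.
\emph{Algebraic Combinatorics}, 2:275--304, 2019. arXiv:1801.03877.

\bibitem[Rutishauser(1954)]{R54}
H.~Rutishauser.
Der Quotienten-Differenzen-Algorithmus.
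\emph{Z. Angew. Math. Phys.}, 5:233--251, 1954.

\bibitem[Spicer et~al.(2010)]{SNK10}
P.~E. Spicer, F.~W. Nijhoff and P.~H. van der Kamp.
Higher analogues of the discrete-time Toda equation and the quotient-difference
algorithm.
arXiv:1005.0482, 2010.

\bibitem[Striker and Williams(2012)]{SW12}
J.~Striker and N.~Williams.
Promotion and rowmotion.
\emph{European J. Combin.}, 33:1919--1942, 2012.

\bibitem[Szenes(2006)]{S06}
A.~Szenes.
Periodicity of Y-systems and flat connections.
arXiv:math/0606377, 2006.

\bibitem[Volkov(2006)]{V07}
A.~Yu. Volkov.
On Zamolodchikov's periodicity conjecture for Y-systems.
arXiv:hep-th/0606094, 2006.

\end{thebibliography}

\end{document}
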